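\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\title{\bf A Short Proof of the Berry--Esseen Bound for Projection Parameters With Increasing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuchibhotla, Rinaldo and Wasserman on the Normal approximation to the largest sandwich-studentized coordinate of the least squares estimator in a misspecified linear model. The proof follows the estimator and its standard errors along $d$ fixed directions. It replaces the random matrix and empirical process theorems of the original argument by symmetrization and Chebyshev's inequality, and it includes the central limit theorem that it needs. The resulting bound is stronger than the original one. It does not involve the smallest eigenvalue of the limiting correlation matrix, and it reaches $d=o(\sqrt n)$, up to logarithms, with $16/3$ moments of the covariates instead of $8$.
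\end{abstract}

\section{Introduction}

Least squares is routinely applied to data whose regression function is not linear. It then estimates the coefficients of the best linear predictor, called the projection parameters, and its standard errors are obtained from the sandwich formula \citep{White80,Buja19}. Simultaneous confidence intervals for these parameters depend on the law of the largest of the $d$ resulting $t$-statistics.

\citet{KRW}, henceforth KRW, bounded the distance between this law and its Gaussian counterpart, assuming only finitely many moments and allowing $d$ to grow with the sample size $n$. Their main result is Theorem~10 of that paper, headed ``Berry--Esseen bound under Independence.'' The purpose of this note is to prove it by elementary means.

\subsubsection*{Related Work}

The proof in KRW, the only one known to us, controls the Gram matrix and the whole sandwich matrix in operator norm. It relies on the theorem of \citet{Tikhomirov18} on heavy-tailed covariance matrices, the lower tail bound of \citet{Oliveira16}, the Fuk--Nagaev inequality of \citet{EL08}, and the majorizing measure bound of \citet{GR07} for empirical fourth moments over the sphere. The linear term is handled by the central limit theorem of \citet{KR20}. Earlier, \citet{RWG19} had obtained a bound requiring $d=o(n^{1/5})$. Later, \citet{CKR23} went beyond $d=o(\sqrt n)$ for a different statistic, namely one contrast of a bias-corrected estimator.

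Much is now known about the linear term. \citet{FK20} gave fourth-moment bounds over convex sets, and \citet{Zhilova26} obtained the sharp order $d/\sqrt n$. For rectangles, \citet{LM26} and \citet{CCKK26} reached near $n^{-1/2}$ rates for light-tailed vectors with unrestricted covariance. Our Proposition~\ref{prop:clt} is a weak special case of Zhilova's theorem. We prove it here because this case takes only a page.

The tools we use are known. The proof of Proposition~\ref{prop:clt} is Lindeberg's method in the recursive form of \citet{Bergstrom45}, with derivatives localized near the boundary as in \citet{Bentkus03}, \citet{Lopes22} and \citet{KR20}. Derivatives and third moments are measured in Frobenius norm, as in \citet{FR15}, \citet{FK20} and \citet{Zhilova22}. The anti-concentration inequality is due to \citet{Nazarov03}; see also \citet{CCK17}. Our proof of it is in the spirit of the divergence argument of \citet{Ball93}. Lemma~\ref{lem:averages} gives vector forms of the inequality of \citet{vBE65} and of a standard self-normalized inequality \citep[Chapter~2]{PLS09}. Self-normalization was used to handle heavy tails in regression by \citet{BCCH12}. The overall plan, a deterministic linearization followed by anti-concentration, is that of KRW.

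\subsubsection*{Summary of the Contributions}

\begin{itemize}
\item Lemma~\ref{lem:det} treats each standard error as an empirical $L^2$ norm, so the effect of estimating $\beta$ and $\Sigma$ on it is bounded by one triangle inequality. This replaces the analysis of the sandwich matrix.
\item The $t$-statistics involve the error in the Gram matrix, to first order, only through its action on $d$ fixed vectors. Self-normalization bounds this action by a single empirical quantity $h$, which also governs the standard errors. Markov's inequality then controls $h$. No supremum over the sphere has to be estimated.
\item Theorem~\ref{thm:main} is the resulting bound. It has three terms, each dominated by a term in the bound of KRW. Corollary~\ref{cor:KRW} recovers their theorem over its whole range.
\end{itemize}

\subsection*{Problem Formulation and Notation}

Let $(X,Y)$ be a random pair in $\R^d\times\R$ for which $\Sigma:=\E[XX^\top]$ is invertible. Put
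\[
\beta:=\Sigma^{-1}\E[XY],\qquad V:=\E[XX^\top(Y-X^\top\beta)^2].
\]
Given observations $(X_i,Y_i)$, $1\le i\le n$, write $\En$ for the sample average and set
\[
\widehat\Sigma:=\En[XX^\top],\qquad \widehat\beta:=\widehat\Sigma^{-1}\En[XY],\qquad \widehat V:=\En[XX^\top(Y-X^\top\widehat\beta)^2].
\]
The objects of study are the statistics
\[
T_j:=\frac{\sqrt n(\widehat\beta_j-\beta_j)}{\widehat\sigma_j},\qquad\text{where}\quad
\widehat\sigma_j^2:=(\widehat\Sigma^{-1}\widehat V\widehat\Sigma^{-1})_{jj},\qquad 1\le j\le d.
\]
They may be given any value when $\widehat\Sigma$ is singular or $\widehat\sigma_j=0$. We let $\sigma_j^2:=(\Sigma^{-1}V\Sigma^{-1})_{jj}$, and we let $G$ be a centered Gaussian vector whose covariance is the correlation matrix of $\Sigma^{-1}V\Sigma^{-1}$.

\paragraph{Notation} The symbol $\|\cdot\|$ is the Euclidean norm, which for matrices and tensors means the Frobenius norm, and $\|\cdot\|_{\op}$ is the operator norm. For a scalar, vector or matrix function $U$ of an observation, $\|U\|_n:=(\En\|U\|^2)^{1/2}$ and $\|U\|_{L^p}:=(\E\|U\|^p)^{1/p}$. For real random variables, $\Kol(U,W):=\sup_t|\Prob(U\le t)-\Prob(W\le t)|$. The letter $g$ denotes a standard Gaussian vector in $\R^d$, independent of everything else. Finally, $\ell:=\log(en)$.

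\paragraph{Outline} Section~\ref{sec:det} contains the deterministic inequality, Section~\ref{sec:rates} the Berry--Esseen bound, and Section~\ref{sec:conclusion} some closing comments. Appendices~\ref{app:det} and~\ref{app:main} give the proofs. They use three short lemmas, which are proved in Appendix~\ref{app:aux}.

\section{A Deterministic Inequality for the Studentized Estimator}\label{sec:det}

Assume that $V$ is invertible. We work with the whitened quantities
\[
Z:=\Sigma^{-1/2}X,\qquad \eps:=Y-X^\top\beta,\qquad Q:=\En[ZZ^\top],\qquad a_j:=\Sigma^{-1/2}e_j/\sigma_j,
\]
where $e_1,\dots,e_d$ is the canonical basis. The linear approximation to $T_j$ is
\[
N_j:=\sqrt n\,\En[\eps\,a_j^\top Z].
\]
Its error is expressed through
\[
R:=\max_j\|(Q-I_d)a_j\|,\qquad w:=\|\En[\eps Z]\|,\qquad h:=\max_j\|(a_j^\top Z)Z\|_n .
\]

\begin{lemma}\label{lem:det}
If $\|Q-I_d\|_{\op}\le1/2$, then for every $1\le j\le d$,
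\begin{align}
\left|\frac{\sqrt n(\widehat\beta_j-\beta_j)}{\sigma_j}-N_j\right|&\le 2\sqrt n\,Rw,\label{eq:num}\\
\left|\frac{\widehat\sigma_j}{\sigma_j}-\|\eps\,a_j^\top Z\|_n\right|&\le 2wh+2R\|\eps Z\|_n+4Rw\|ZZ^\top\|_n.\label{eq:den}
\end{align}
\end{lemma}

For independent observations we will see that, up to logarithms, $w\lesssim\sqrt{d/n}$ and $R\lesssim(h+\sqrt d)/\sqrt n$. Both right hand sides are then of order $(h+\sqrt d)\sqrt{d/n}$. When $h$ is of order $\sqrt d$, this is the rate $d/\sqrt n$.

\section{Explicit Rates for Independent Observations}\label{sec:rates}

We use the following conditions, under the names they have in KRW.
\begin{description}
\item[(DGP)] The observations $(X_i,Y_i)$, $1\le i\le n$, are independent copies of $(X,Y)$.
\item[(E)($q$)] $\|\eps\|_{L^q}\le K_y$.
\item[(X)($q_x$)] $\|u^\top Z\|_{L^{q_x}}\le K_x$ for every unit vector $u$, where $K_x\ge1$.
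\item[($\Sigma$-$V$)] The eigenvalues of $\Sigma^{1/2}V^{-1}\Sigma^{1/2}$ lie in $[\underline\lambda,\overline\lambda]\subset(0,\infty)$.
\end{description}
As in their theorem, we require $q_{xy}:=(1/q+1/q_x)^{-1}\ge4$, which forces $q_x\ge4$. The lower bound $\underline\lambda$ will not be used.

We first treat the linear term. Given unit vectors $u_1,\dots,u_m\in\R^d$, let $\mathcal F$ be the class of functions
\begin{equation}\label{eq:F}
F(x)=\max_{1\le j\le m}(u_j^\top x-y_j),\qquad y\in\R^m.
\end{equation}
Nothing is assumed about the angles between the $u_j$.

\begin{proposition}\label{prop:clt}
Let $\xi_1,\dots,\xi_n$ be independent copies of a centered vector $\xi\in\R^d$ with identity covariance and $B^2:=\E\|\xi\|^4<\infty$. There is a universal constant $C$ such that, for all $F\in\mathcal F$,
\[
\Kol\left(F\Big(\frac{\xi_1+\dots+\xi_n}{\sqrt n}\Big),\,F(g)\right)\le\frac{CB\log(emn)\log(en)}{\sqrt n}.
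\]
\end{proposition}

Together with Lemma~\ref{lem:det}, this leads to the main result.

\begin{theorem}[Berry--Esseen bound]\label{thm:main}
Assume {\rm(DGP)}, {\rm(E)($q$)}, {\rm(X)($q_x$)} and {\rm($\Sigma$-$V$)} with $q_{xy}\ge4$. There is a constant $C=C(K_x,K_y,\overline\lambda)$ such that, for all $n,d\ge1$,
\[
\Kol\Big(\max_j|T_j|,\,\max_j|G_j|\Big)\le Cr_n,\qquad
r_n:=\frac{\ell^2d}{\sqrt n}+\ell\Big(\frac dn\Big)^{1/3}+\frac{\ell^{4/3}d^{5/6}}{n^{2/3-4/(3q_x)}}.
\]
\end{theorem}

\begin{corollary}[Theorem 10 of KRW]\label{cor:KRW}
If in addition $d+2\log(4n)\le n/(14K_x)^2$, then
\begin{align*}
\Kol\Big(\max_j|T_j|,\,\max_j|G_j|\Big)
&\le C\ell\left[\frac{d\log^4(n/d)}{\sqrt n}+\frac{d^{1/2}}{n^{1/2-1/q_{xy}}}+\frac{d^{3/4}}{n^{3/4-3/(2q_x)}}\right]\\
&\quad+C\ell\left[\frac{d^{1/3}}{n^{1/3}}+\frac{d\,\ell^{1/3}}{n^{2/3-4/(3q_x)}}+\frac{d^{2/3}\ell^{1/6}}{n^{1/2-2/(3q_x)}}\right].
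\end{align*}
\end{corollary}

\begin{remark}
The bound in KRW has the additional summand
\[
CK_x^3K_y^3\,\frac{d^{3/q_x}(\log n)^{5/2}\log(\lambda_\circ^3\sqrt n)}{n^{1/2}\underline\lambda^{3/2}\lambda_\circ},
\]
where $\lambda_\circ$ is the smallest eigenvalue of the covariance of $G$. This summand has to be read as nonnegative. Indeed, for $d\ge2$ a linear change of covariates can send $\lambda_\circ$ to $0$ without changing the constants in the assumptions, and the displayed expression then tends to $-\infty$. Corollary~\ref{cor:KRW} shows that the summand can be deleted.
\end{remark}

Apart from logarithmic factors, $r_n$ vanishes when
\[
d=o\left(\min\left\{n^{1/2},\,n^{4(1-2/q_x)/5}\right\}\right).
\]
This is $d=o(\sqrt n)$ once $q_x\ge16/3$. In KRW the second exponent is $2(1-2/q_x)/3$, so they need $q_x\ge8$. The exponent $4(1-2/q_x)/5$ also occurs in Theorem~1 of \citet{CKR23}, for a single bias-corrected contrast.

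As for confidence sets, let $z$ be the upper $\alpha/(2d)$ quantile of the standard Normal law. By Theorem~\ref{thm:main} and a union bound, the intervals $\widehat\beta_j\pm z\widehat\sigma_j/\sqrt n$ cover all the $\beta_j$ with probability at least $1-\alpha-Cr_n$.

\section{Conclusion}\label{sec:conclusion}

The Berry--Esseen bound for the studentized estimator depends on the sandwich matrix only through its diagonal, and the diagonal can be controlled without matrix concentration. Accordingly, our argument says nothing about the consistency of that matrix in operator norm. We have also not revisited the other results of KRW, which concern the unstudentized estimator, the bootstrap and partial correlations.

The third term of $r_n$ comes from the tail of $h$, which enters when $Z$ is separated from the estimation errors by the Cauchy--Schwarz inequality. It would be interesting to find an equally short argument that reaches $d=o(\sqrt n)$ for every $q_x\ge4$.

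\appendix
\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{Proof of the Result from Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Put
\[
\delta:=\Sigma^{1/2}(\widehat\beta-\beta)=Q^{-1}\En[\eps Z],\qquad c_j:=Q^{-1}a_j-a_j=Q^{-1}(I_d-Q)a_j .
\]
Since $\|Q^{-1}\|_{\op}\le2$, we have $\|\delta\|\le2w$ and $\|c_j\|\le2R$. The identity
\[
(\widehat\beta_j-\beta_j)/\sigma_j=a_j^\top\delta=(a_j+c_j)^\top\En[\eps Z]
\]
gives \eqref{eq:num}. Next, $e_j^\top\widehat\Sigma^{-1}X=\sigma_j(a_j+c_j)^\top Z$ and $Y-X^\top\widehat\beta=\eps-\delta^\top Z$, so
\[
\widehat\sigma_j/\sigma_j=\big\|(a_j^\top Z+c_j^\top Z)(\eps-\delta^\top Z)\big\|_n .
\]
By the triangle inequality, the left side of \eqref{eq:den} is at most
\[
\|(a_j^\top Z)(\delta^\top Z)\|_n+\|\eps\,c_j^\top Z\|_n+\|(c_j^\top Z)(\delta^\top Z)\|_n .
\]
Now use $|\delta^\top Z|\le2w\|Z\|$, $|c_j^\top Z|\le2R\|Z\|$ and $\|Z\|^2=\|ZZ^\top\|$.
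\end{proof}

\section{Proofs of the Main Results from Section~\ref{sec:rates}}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
In this proof all constants are universal. Write $|x|_u:=\max_j|u_j^\top x|$ and $\tau:=\sqrt{2\log(2mn^2)}$. The class $\mathcal F$ is closed under translating the argument and under adding constants. Every $F\in\mathcal F$ satisfies $|F(x)-F(x')|\le|x-x'|_u$. By a union bound, and by Lemma~\ref{lem:nazarov} with $y/\sigma$ in place of $y$,
\begin{equation}\label{eq:gauss}
\Prob(|g|_u>\tau)\le n^{-2},\qquad\text{and $F(\sigma g)$ has a density bounded by $\tau/\sigma$ for all $\sigma>0$.}
\end{equation}
Note that $B\ge\E\|\xi\|^2=d$. Let $s_0:=A^2B^2$, where $A\ge1$ is chosen below. For $0\le k\le n$ define
\[
S_k:=\xi_1+\dots+\xi_k,\qquad H_k:=S_k+\sqrt{s_0+n-k}\;g,\qquad
\rho:=\max_k\sup_{F\in\mathcal F}\Kol\big(F(H_k),F(H_0)\big).
\]
We will bound $\rho$ in terms of itself. Fix $F\in\mathcal F$ and $k<n$, and put
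\[
s:=s_0+n-k-1,\qquad \chi(x):=\mathbf 1\{F(x)\le0\},\qquad f(x):=\E\chi(x+\sqrt s\,g).
\]

\emph{Step 1: derivatives of $f$.} Differentiating the Gaussian density gives
\[
\partial^\alpha f(x)=s^{-|\alpha|/2}\,\E[\chi(x+\sqrt s\,g)\mathrm{He}_\alpha(g)],
\]
where $\mathrm{He}_\alpha$ is the Hermite polynomial with multi-index $\alpha$. The variables $\mathrm{He}_\alpha(g)/\sqrt{\alpha!}$ are orthonormal, and centered for $\alpha\ne0$. Hence Bessel's inequality yields, for $\nu\in\{3,4\}$,
\[
\|\nabla^\nu f(x)\|^2=\sum_{|\alpha|=\nu}\frac{\nu!}{\alpha!}\big(\partial^\alpha f(x)\big)^2\le\frac{\nu!}{s^\nu}\,\Prob\big(\chi(x+\sqrt s\,g)\ne\chi(x)\big).
\]
The last probability is at most $n^{-2}$ unless $|F(x)|\le\tau\sqrt s$. For any fixed $v\in\R^d$, \eqref{eq:gauss} and the definition of $\rho$ give
\[
\Prob\big(|F(S_k+v)|\le\tau\sqrt s\big)\le\Prob\big(|F(H_k+v)|<3\tau\sqrt s\big)+n^{-2}\le2\rho+6\tau^2\sqrt{s/n}+n^{-2}.
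\]
In the first inequality we used $H_k-S_k=\sqrt{s+1}\,g$ and $s\ge1$. Therefore
\begin{equation}\label{eq:deriv}
\sup_{v}\E\|\nabla^\nu f(S_k+v)\|\le Cs^{-\nu/2}\big(\rho+\tau^2\sqrt{s/n}\big),\qquad\nu\in\{3,4\}.
\end{equation}

\emph{Step 2: one replacement.} The coordinates of $\xi$ are orthonormal in $L^2$, so Bessel's inequality also gives
\[
\|\E\xi^{\otimes3}\|^2=\sum_{a,b}\sum_c\big(\E[\xi(a)\xi(b)\xi(c)]\big)^2\le\sum_{a,b}\E[\xi(a)^2\xi(b)^2]=B^2 .
\]
Moreover $\E g^{\otimes3}=0$ and $\E\|g\|^4=d^2+2d\le3B^2$. In
\[
\E\chi(H_{k+1})-\E\chi(H_k)=\E f(S_k+\xi_{k+1})-\E f(S_k+g),
\]
expand $f$ around $S_k$ to third order, with integral remainder. The terms of order at most two cancel. The third order term is $\frac16\langle\E\nabla^3f(S_k),\E\xi^{\otimes3}\rangle$. In the two remainders, condition on the increment and apply \eqref{eq:deriv} with $v$ a multiple of that increment. Since $B\le\sqrt s$, we obtain
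\[
|\E\chi(H_{k+1})-\E\chi(H_k)|\le C\Big(\frac B{s^{3/2}}+\frac{B^2}{s^2}\Big)\big(\rho+\tau^2\sqrt{s/n}\big)
\le2C\Big(\frac{B\rho}{s^{3/2}}+\frac{B\tau^2}{s\sqrt n}\Big).
\]

\emph{Step 3: summation.} As $k$ varies, $s$ runs over $s_0,s_0+1,\dots,s_0+n-1$. Thus $\sum s^{-3/2}\le3/\sqrt{s_0}=3/(AB)$ and $\sum s^{-1}\le\ell$. Telescoping and taking the supremum over $F$ gives
\[
\rho\le C_0\rho/A+C_0B\tau^2\ell/\sqrt n,
\]
with a constant $C_0\ge1$ that does not depend on $A$. The choice $A=2C_0$ yields $\rho\le2C_0B\tau^2\ell/\sqrt n$.

Finally, $H_n$ and $H_0$ arise from $S_n$ and $\sqrt n\,g$ by adding an independent copy of $\sqrt{s_0}\,g$. Two applications of Lemma~\ref{lem:perturb}, with \eqref{eq:gauss} and $\eta=\tau\sqrt{s_0}$, give
\[
\Kol\big(F(S_n),F(\sqrt n\,g)\big)\le\rho+2\tau^2\sqrt{s_0/n}+2n^{-2}\le CB\tau^2\ell/\sqrt n .
\]
Replacing $y$ by $\sqrt n\,y$ in \eqref{eq:F} finishes the proof.
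\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here constants depend only on $K_x$, $K_y$ and $\overline\lambda$. We may assume that $r_n$ is below a small constant, since otherwise the claim is trivial. In particular $d\le\sqrt n$.

\emph{Step 1: moments and the linear term.} The vector $\eps Z$ is centered, with covariance
\[
\Omega:=\Sigma^{-1/2}V\Sigma^{-1/2}\succeq I_d/\overline\lambda .
\]
Since $a_j^\top\Omega a_j=1$, we have $\|a_j\|^2\le\overline\lambda$. Let $p:=\min\{q_x/4,2\}\in[1,2]$. For unit vectors $u$ we have $\|u^\top Z\|_{L^{4p}}\le K_x$ and, by H\"older's inequality, $\|\eps\,u^\top Z\|_{L^4}\le K_xK_y$. Writing squared norms as sums over coordinates and using the triangle inequality, we get
\begin{equation}\label{eq:moments}
\|a_j^\top Z\|_{L^{4p}}+\|\eps\,a_j^\top Z\|_{L^4}\le C,\qquad \|Z\|_{L^{4p}}+\|\eps Z\|_{L^4}\le C\sqrt d .
\end{equation}
Apply Proposition~\ref{prop:clt} to $\xi=\Omega^{-1/2}\eps Z$, for which $B\le Cd$, and to the $2d$ unit vectors $\pm\Omega^{1/2}a_j$. The vector $(a_j^\top\Omega^{1/2}g)_{j\le d}$ has the law of $G$, so
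\begin{equation}\label{eq:linear}
\Kol\Big(\max_j|N_j|,\,\max_j|G_j|\Big)\le C\ell^2d/\sqrt n\le Cr_n .
\end{equation}

\emph{Step 2: a good event.} Set
\[
\bar h:=r_n\ell^{-2}\sqrt{n/d},
\]
and note that $\bar h\ge\sqrt d$. We claim that, outside an event of probability $Cr_n$, all of the following hold:
\begin{enumerate}
\item[(a)] $\|Q-I_d\|\le1/2$, $\ \|ZZ^\top\|_n\le\sqrt n$, and $\|\eps Z\|_n\le C\sqrt d$;
\item[(b)] $\max_j\big|\|\eps\,a_j^\top Z\|_n^2-1\big|\le(d/n)^{1/3}$;
\item[(c)] $h\le C\bar h$;
\item[(d)] $R\le C\bar h\sqrt{\ell/n}$ and $w\le C\sqrt{d\ell/n}$;
\item[(e)] $\max_j|N_j|\le C\sqrt\ell$.
\end{enumerate}

For (a), the bounds \eqref{eq:moments} give
\[
\E\|Q-I_d\|^2\le Cd^2/n,\qquad \E\|ZZ^\top\|_n^2\le Cd^2,\qquad \operatorname{Var}\big(\|\eps Z\|_n^2\big)\le Cd^2/n .
\]
Also $\E\|\eps Z\|_n^2\le Cd$. By the inequalities of Markov and Chebyshev, (a) fails with probability at most $Cd^2/n\le Cr_n$.

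For (b), each $\|\eps\,a_j^\top Z\|_n^2$ has mean $1$ and variance at most $C/n$. Chebyshev's inequality and a union bound give failure probability at most $C(d/n)^{1/3}\le Cr_n$.

For (c), let $U\in\R^d$ have coordinates $U(j)=(a_j^\top Z)^2\|Z\|^2$, so that $h^2=\max_j\En U(j)$. By \eqref{eq:moments} and Cauchy--Schwarz, $\E U(j)\le Cd$ and
\[
\|U\|_{L^p}\le\|Z\|_{L^{4p}}^2\Big(\sum_j\|a_j^\top Z\|_{L^{4p}}^4\Big)^{1/2}\le Cd^{3/2}.
\]
Hence $h^2\le Cd+\|\En U-\E U\|$, and Lemma~\ref{lem:averages}(i) with Markov's inequality gives
\[
\Prob\big(\|\En U-\E U\|>\bar h^2\big)\le\frac{Cd^{3/2}n^{1/p-1}}{\bar h^2}=\frac C{r_n^2}\cdot\frac{\ell^4d^{5/2}}{n^{2-1/p}}\le Cr_n .
\]
To see the last step, note that $\ell^4d^{5/2}/n^{2-1/p}$ is the cube of the third term of $r_n$ when $p=q_x/4$. When $p=2$, it is at most the cube of the first term.

For (d), apply Lemma~\ref{lem:averages}(ii) with $x^2=2\log(4d(d+1)n)\le C\ell$ to the $d+1$ vectors $(a_j^\top Z)Z$ and $\eps Z$. Their centered averages are $(Q-I_d)a_j$ and $\En[\eps Z]$, and their $L^2$ norms are at most $C\sqrt d$. So, with probability at least $1-1/n$,
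\[
R\le C\sqrt{\ell/n}\,(h+\sqrt d),\qquad w\le C\sqrt{\ell/n}\,(\|\eps Z\|_n+\sqrt d).
\]
Together with (a) and (c), this gives (d).

Finally, (e) follows from \eqref{eq:linear} and $\Prob\big(\max_j|G_j|>\sqrt{2\log(2dn)}\big)\le1/n$.

\emph{Step 3: conclusion.} On the good event Lemma~\ref{lem:det} applies. Every term on the right of \eqref{eq:num} and \eqref{eq:den} is at most $C\ell\,\bar h\sqrt{d/n}=Cr_n/\ell$. By (b), we also have $\big|\|\eps\,a_j^\top Z\|_n-1\big|\le r_n/\ell$. Thus, for all $j$,
\[
\left|\frac{\sqrt n(\widehat\beta_j-\beta_j)}{\sigma_j}-N_j\right|\le\frac{Cr_n}\ell,\qquad
\left|\frac{\widehat\sigma_j}{\sigma_j}-1\right|\le\frac{Cr_n}\ell\le\frac12 .
\]
Dividing and using (e), we find $\max_j|T_j-N_j|\le Cr_n/\sqrt\ell$. By Lemma~\ref{lem:nazarov}, $\max_j|G_j|$ has a density bounded by $C\sqrt\ell$. The theorem now follows from \eqref{eq:linear} and Lemma~\ref{lem:perturb} with $\eta=Cr_n/\sqrt\ell$.
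\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KRW}]
The extra hypothesis gives $\log(n/d)\ge1$. If $d>\sqrt n$, the first bracket exceeds $1$ and there is nothing to prove. If $d\le\sqrt n$, then $\ell\le3\log(n/d)$. The three terms of $r_n$ are then at most constant multiples of the first, fourth and fifth terms of the stated bound.
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}\label{lem:averages}
Let $U_1,\dots,U_n$ be independent copies of a random vector $U\in\R^m$.
\begin{enumerate}
\item[(i)] If $1\le p\le2$ and $\|U\|_{L^p}<\infty$, then $\|\En U-\E U\|_{L^p}\le2n^{1/p-1}\|U\|_{L^p}$.
\item[(ii)] If $v:=\|U\|_{L^2}<\infty$ and $x\ge1$, then
\[
\Prob\big(\sqrt n\,\|\En U-\E U\|>x(\|U\|_n+4v)\big)\le4me^{-x^2/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U_i')$ be an independent copy of the sample, and let $(\zeta_i)$ be independent random signs. The differences $D_i:=U_i-U_i'$ have the same joint law as $(\zeta_iD_i)$.

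(i) By Jensen's inequality,
\[
\Big\|\sum_i(U_i-\E U)\Big\|_{L^p}\le\Big\|\sum_i\zeta_iD_i\Big\|_{L^p}\le2\Big\|\sum_i\zeta_iU_i\Big\|_{L^p}.
\]
Averaging over the signs alone, $\E_\zeta\|\sum_i\zeta_iU_i\|^p\le(\sum_i\|U_i\|^2)^{p/2}\le\sum_i\|U_i\|^p$.

(ii) Hoeffding's inequality states that $\Prob\big(|\sum_i\zeta_it_i|>x(\sum_it_i^2)^{1/2}\big)\le2e^{-x^2/2}$ for fixed reals $t_i$. Apply it conditionally to each coordinate of $(D_i)$ and sum the squares. This gives
\[
\Prob\big(\sqrt n\,\|\En D\|>x\|D\|_n\big)\le2me^{-x^2/2}.
\]
Let $\mathcal A$ be the event in the statement, and let $\mathcal B$ be the event that $\sqrt n\,\|\En U'-\E U\|\le2v$ and $\|U'\|_n\le2v$. These events are independent, and $\Prob(\mathcal B)\ge1/2$ by Markov's inequality. On $\mathcal A\cap\mathcal B$,
\[
\sqrt n\,\|\En D\|>x(\|U\|_n+4v)-2v\ge x(\|U\|_n+2v)\ge x\|D\|_n .
\]
Hence $\Prob(\mathcal A)/2\le2me^{-x^2/2}$.
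\end{proof}

\begin{lemma}[Nazarov's inequality]\label{lem:nazarov}
For $F$ as in \eqref{eq:F}, the variable $F(g)$ has a density bounded by $\sqrt{2\log(2m)}$.
\end{lemma}

\begin{proof}
The function $F_\kappa(x):=\kappa^{-1}\log\sum_j\exp\{\kappa(u_j^\top x-y_j)\}$ is smooth and convex, and its gradient is a convex combination of the $u_j$. As $\kappa\to\infty$, we have $F_\kappa\to F$ everywhere and $\|\nabla F_\kappa\|\to1$ outside finitely many hyperplanes. Let $\psi\ge0$ be continuous with compact support, and put $\varphi(t):=\int_{-\infty}^t\psi$. Since $\varphi\ge0$ and $\Delta F_\kappa\ge0$, Gaussian integration by parts gives
\begin{align*}
\E\big[\psi(F_\kappa(g))\|\nabla F_\kappa(g)\|^2\big]
&\le\E\big[\operatorname{div}\big(\varphi(F_\kappa)\nabla F_\kappa\big)(g)\big]\\
&=\E\big[\varphi(F_\kappa(g))\,g^\top\nabla F_\kappa(g)\big]
\le\E\max_j|u_j^\top g|\cdot\int\psi .
\end{align*}
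The expected maximum is at most $\sqrt{2\log(2m)}$. By dominated convergence, $\E\psi(F(g))\le\sqrt{2\log(2m)}\int\psi$ for every such $\psi$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $U,U',W$ be real random variables, where $W$ has a density bounded by $\Gamma$. For every $\eta>0$,
\[
\Kol(U,W)\le\Kol(U',W)+\Gamma\eta+\Prob(|U-U'|>\eta).
\]
\end{lemma}

\begin{proof}
On the event $|U-U'|\le\eta$, we have $\{U'\le t-\eta\}\subset\{U\le t\}\subset\{U'\le t+\eta\}$. Moreover, $\Prob(W\le t\pm\eta)$ is within $\Gamma\eta$ of $\Prob(W\le t)$.
\end{proof}

\end{document}
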